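\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\pmin}{p_{\min}}
\newcommand{\pmax}{p_{\max}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}

\title{Large Deviations of the Internal Profile in Suffix Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
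Suffix trees and tries have the same mean profile to first order, and their variances grow at the same rate. We show that their tails are of different orders. The profile of a suffix tree with $n$ leaves satisfies large deviation principles at speed $n/\log n$, whereas for tries the speed is $n$. For the uniform source, the rate function does not depend on the alphabet and has a corner at the mean; we compute its slopes there and its exact domain. For nonuniform sources, the rate function is that of the occupation measure of the Slepian process. We use martingales, the method of types at an order growing like $\log n$, and synchronizing words.
\end{abstract}

\section{Introduction}

A basic question about a random suffix tree is how likely it is that the number of internal nodes on its central levels differs from the mean by a constant factor. The usual way to study a suffix tree is to compare it with a trie built from independent strings. Jacquet and Szpankowski~\cite{JS} made this comparison for the depth. Park, Hwang, Nicod\`eme and Szpankowski~\cite{PHNS} analyzed the profile of tries, and Ward~\cite{Ward} treated the mean profile of suffix trees. Gaither and Ward~\cite{GW} then found the variance of the internal profile for a nonuniform binary source. It grows as it does for tries, with a different leading coefficient. Moments of the closely related subword complexity are studied in~\cite{AW,God}.

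Much less is known about the tails. Large deviations are understood for the number of occurrences of a fixed word~\cite{RS}, and for the occupancy problem~\cite{DNW}, which describes one level of a uniform trie. To our knowledge, no large deviation principle has been proved for the profile of a suffix tree. We prove such principles here, and they show that the comparison with tries fails in the tails.

In a trie, replacing one string changes the number of nodes on level $k$ by at most one. A deviation of size $\epsilon n$ therefore has probability at most $2e^{-2\epsilon^2n}$. In a suffix tree, one letter belongs to $k$ words of length $k$, and the same argument gives only $\exp(-c\epsilon^2n/k^2)$. The truth lies between these bounds. As an illustration, take a uniform binary string of length $n=2^k$, and choose $j$ with $2^j$ close to $k$. The string avoids the word $0^j$ with probability $\exp(-\Theta(n/k))$, and avoiding it excludes a fixed fraction of all words of length $k$.

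Our model is a string $S=S_1S_2\ldots$ of independent letters from an alphabet $\A$ of size $d\ge2$, which contains the symbols $0$ and $1$. The letter $a$ has probability $p_a>0$, and $\pmin,\pmax$ are the extreme values of $p_a$. We write $P(w)$ for the product of the probabilities of the letters of a word $w$. The suffix tree is built from the suffixes $S_iS_{i+1}\ldots$ with $1\le i\le n$. Let $N(w)$ be the number of these suffixes that begin with $w$. The \emph{internal profile} and the \emph{subword complexity} are
\[
X_{n,k}=\#\{w\in\A^k:N(w)\ge2\},\qquad D_{n,k}=\#\{w\in\A^k:N(w)\ge1\}.
\]
Logarithms are natural, and we put
\[
h=-\sum_ap_a\log p_a,\qquad \sigma^2=\Var(\log p_{S_1}),\qquad
k_*=\frac{\log n}{h},\qquad b_n=\frac{\sigma\sqrt{k_*}}{h}.
\]
For the uniform source, most of the tree lies within a bounded distance of level $k_*$. For other sources it lies within distance $O(b_n)$. These are the levels that we study.

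\section{Main Results}

We say that random variables $Y_n$ satisfy the \emph{large deviation principle} (LDP) with rate $J$ if $J$ is nonnegative with compact level sets and, for all Borel sets $B$,
\[
-\inf_{B^\circ}J\le\liminf\frac{k_*}{n}\log\pro(Y_n\in B)
\le\limsup\frac{k_*}{n}\log\pro(Y_n\in B)\le-\inf_{\overline B}J .
\]
Thus every LDP in this paper has speed $n/k_*=hn/\log n$.

\subsection{Functions Involved in the Rates; Method}

Let $\cS_m$ be the set of probability vectors $Q$ on $\A^m$ whose two marginals on $m-1$ consecutive letters agree. Let $K_j(Q)$ be the relative entropy of the marginal on $j$ consecutive letters with respect to the uniform law, with $K_0=0$. Conditioning reduces entropy, so the increments $K_j-K_{j-1}$ are nondecreasing. We define the \emph{cost} of $Q$ by
\begin{equation}\label{cost}
\C(Q)=m\big(K_m(Q)-K_{m-1}(Q)\big),\qquad\text{so that}\qquad \C(Q)\ge K_m(Q).
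\end{equation}

Let $\nu_Q$ be the law of the density $f_Q(w)=d^mQ(w)$ when $w$ is uniform on $\A^m$. It belongs to the space $\cP$ of probability measures on $[0,\infty)$ with mean at most one. This space is compact under the bounded Lipschitz metric $\dist$, and $\dist(\nu_Q,\nu_{Q'})\le\|Q-Q'\|_1$. Put
\begin{equation}\label{Idef}
\I_m(\nu,\delta)=\inf\{\C(Q):Q\in\cS_m,\ \dist(\nu_Q,\nu)<\delta\},\qquad
\I(\nu)=\lim_{\delta\downarrow0}\liminf_{m\to\infty}\I_m(\nu,\delta).
\end{equation}
The function $\I$ is lower semicontinuous by construction. We will show that it is unchanged if $\liminf$ is replaced by $\limsup$, and that it does not depend on $d$. We also need
\[
\varphi(\lambda)=1-(1+\lambda)e^{-\lambda},\qquad \eta(t)=t\log t-t+1 .
\]
Here $\varphi(\lambda)$ is the probability that a Poisson variable $\Po(\lambda)$ is at least two.

For nonuniform sources the role of $\I$ is played by the Slepian process~\cite{Slepian}, which is $G(t)=W(t+1)-W(t)$ for a standard Brownian motion $W$. For a bounded function $V$ on $\R$ that is continuous almost everywhere, and a Radon measure $\mu$ on $\R$, define
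\begin{equation}\label{Lambda}
\Lambda(V)=\lim_{T\to\infty}\frac1T\log\E\exp\int_0^TV(G(t))\,dt,\qquad
I(\mu)=\sup_{V\in C_c(\R)}\Big\{\int V\,d\mu-\Lambda(V)\Big\}.
\end{equation}
The existence of this limit is part of Proposition~\ref{windows}.

Our method is to cut the tree at words that are expected to occur about $(\log n)^3$ times. Given the numbers of occurrences of these words, the subtrees below the cut behave like independent tries, outside an event too rare to matter. All the deviations therefore come from the counts on the cut, which we analyze directly.

The first step is in the spirit of the superexponential estimates of Kipnis, Olla and Varadhan~\cite{KOV}. The resulting picture for the uniform source is a Poisson cloud with a nonconstant intensity. It resembles the ``Swiss cheese'' found for the Wiener sausage by van den Berg, Bolthausen and den Hollander~\cite{BBH}. We do not use results from either paper.

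\subsection{Behavior for the uniform source}

\begin{theorem}\label{uniform}
Let all $p_a$ equal $1/d$, and let $n,k\to\infty$ with $n/d^k\to u\in(0,\infty)$. Then $X_{n,k}/d^k$ satisfies the LDP with rate
\[
J_u(y)=\inf\Big\{\I(\nu):\int\varphi(ut)\,d\nu(t)=y\Big\},
\]
which does not depend on $d$.

More generally, fix integers $j_1,\dots,j_r$ and bounded functions $\psi_1,\dots,\psi_r$ on the nonnegative integers. The vector with coordinates $d^{-k-j_i}\sum_{w\in\A^{k+j_i}}\psi_i(N(w))$ satisfies the LDP with rate
\[
y\mapsto\inf\Big\{\I(\nu):\int\E\,\psi_i\big(\Po(ud^{-j_i}t)\big)\,d\nu(t)=y_i\ \text{ for all }i\Big\}.
\]
\end{theorem}

The second statement covers several levels at once, as well as $D_{n,k}$ and the number of words with any given multiplicity.

The main features of $J_u$ can be computed. Let $u_*=1.793\ldots$ be the positive root of $e^u=1+u+u^2$. With $\inf\emptyset=\infty$, put
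\begin{gather*}
\bar y=u\max_{\lambda\ge u}\frac{\varphi(\lambda)}{\lambda},\qquad
\Delta_u(t)=\varphi(ut)-\varphi(u)-u\varphi'(u)(t-1),\\
\kappa_\pm=\inf\Big\{\frac{\eta(t)}{|\Delta_u(t)|}:t\ge0,\ \pm\Delta_u(t)>0\Big\}.
\end{gather*}

\begin{theorem}\label{shape}
The rate $J_u$ has the following properties.
\begin{enumerate}
\item[(i)] It is finite exactly on $(0,\bar y]$ and vanishes only at $\varphi(u)$. We have $\bar y>\varphi(u)$ if $u<u_*$, and $\bar y=\varphi(u)$ otherwise.
\item[(ii)] We have $J_u(\varphi(u)\pm x)\ge\kappa_\pm x$ for all $x>0$, and
\[
\lim_{x\downarrow0}\frac{J_u(\varphi(u)\pm x)}{x}=\kappa_\pm .
\]
Both constants are positive. The constant $\kappa_-$ is finite, and $\kappa_+$ is finite if and only if $u<u_*$.
\item[(iii)] We have $J_u(y)=\log(1/y)+o(1)$ as $y\downarrow0$. If $u<u_*$, then $J_u(\bar y)=\log(u_*/u)$.
\end{enumerate}
\end{theorem}

In particular,
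\[
\pro\big(X_{n,k}\le(\varphi(u)-x)d^k\big)=\exp\Big(-(\kappa_-+o(1))\,x\,\frac nk\Big),
\]
where $o(1)$ refers to $n\to\infty$ followed by $x\downarrow0$. The exponent is linear in $x$, so this tail cannot be predicted from the variance. There is also a phase transition at $u_*$: an excess of nodes is possible at speed $n/\log n$ if and only if $u<u_*$.

\subsection{Behavior for nonuniform sources}

When $\sigma>0$ the profile is spread over many levels, and we record it as the measure
\[
\mu_n=\frac hn\sum_{k\ge0}X_{n,k}\,\delta_{(k-k_*)/b_n}.
\]
A source is \emph{nonlattice} if some ratio $\log p_a/\log p_b$ is irrational. We write $\gamma_\theta$ for the normal law with mean $\theta$ and variance one, and $\Phi$ for the distribution function of $\gamma_0$.

\begin{theorem}\label{nonuniform}
Suppose that the source is not uniform.
\begin{enumerate}
\item[(i)] If the source is nonlattice, then $\mu_n$ satisfies the LDP with rate $I$ in the space of Radon measures on $\R$ with the vague topology. The rate is infinite unless $\mu$ is a probability measure, and it is then at least the relative entropy of $\mu$ with respect to $\gamma_0$. Moreover, $I(\gamma_\theta)=\theta^2/2$.
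\item[(ii)] For every nonuniform source, if $(k-k_*)/b_n\to x\in\R$, then $D_{n,k}/n$ satisfies the LDP with rate
\[
I_x(y)=\sup_{\lambda\in\R}\big\{\lambda y-\Lambda(\lambda\mathbf 1_{(-\infty,x]})\big\}.
\]
This rate is finite on $(0,1)$ and vanishes only at $\Phi(x)$.
\end{enumerate}
\end{theorem}

Neither rate depends on the letter probabilities. For example, moving the whole Gaussian profile by $\theta b_n$ levels has rate $\theta^2/2$ for every nonlattice source.

We have no closed form for $J_u$ or $I$ at a general point. For nonuniform sources we do not treat $X_{n,k}$ on a single level, or $\mu_n$ in the lattice case. Levels with $k/\log n\to\alpha\ne1/h$ are also outside our scope.

Section~\ref{sec:tries} applies to all sources. Theorems~\ref{uniform} and~\ref{shape} are proved in Sections~\ref{sec:types}--\ref{sec:shape}, and Theorem~\ref{nonuniform} in Section~\ref{sec:non}.

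\section{An Expression for the Profile in Terms of Tries}\label{sec:tries}

Call a sequence of events \emph{negligible} if its probability is $\exp(-\omega(n/\log n))$. Write $Y_n\simeq Y_n'$ if the event $|Y_n-Y'_n|>\epsilon n$ is negligible for every $\epsilon>0$. In that case an LDP for $Y_n/n$ passes to $Y_n'/n$, and the same holds for vectors \cite[Theorem 4.2.13]{DZ}. The letters $c$ and $C$ denote positive constants independent of $n$, and $n$ is always large.

\subsection{A Bound for Rare Windows}

\begin{lemma}\label{rare}
Let $\ell\le n$, and let $U\subseteq\A^\ell$ have total probability at most $e^{-\beta}$, where $\beta>0$. Let $Z$ be the number of $i\le n$ with $S_i\ldots S_{i+\ell-1}\in U$. Then
\[
\pro(Z\ge t)\le\exp\Big(-\frac{\beta t/2-2ne^{-\beta/2}}{\ell}\Big).
\]
\end{lemma}

\begin{proof}
Write $Z=Z_1+\dots+Z_\ell$ according to the residue of $i$ modulo $\ell$. Each $Z_j$ is binomial with at most $2n/\ell$ trials. By convexity,
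\[
\E e^{\beta Z/(2\ell)}\le\max_j\E e^{\beta Z_j/2}\le(1+e^{-\beta/2})^{2n/\ell}.
\]
Now apply Markov's inequality.
\end{proof}

\subsection{Cutting the Tree}

Put
\[
\tau=\frac{(\log n)^3}{n},\qquad g=\lceil(\log n)^{9/10}\rceil .
\]
Let $\cL$ be the set of words $v$ with $P(v)\le\tau$ whose proper prefixes all have probability greater than $\tau$. Every infinite string has exactly one prefix in $\cL$. Each $v\in\cL$ satisfies $\pmin\tau<P(v)\le\tau$, so
\begin{equation}\label{Lsize}
|\cL|=O\big(n/(\log n)^3\big),\qquad c\log n\le|v|\le C\log n .
\end{equation}
The words of $\cL$ are the leaves of a full $d$-ary tree, so fewer than $|\cL|$ words are proper prefixes of them.

Let $v_i\in\cL$ be the prefix of the $i$th suffix, and let $z_i\in\A^g$ consist of the next $g$ letters. For $v\in\cL$, let $\bz_v$ be the multiset of those $z_i$ with $i\le n$ and $v_i=v$. It has $N(v)$ members.

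Suppose that for each $n$ and each $v\in\cL$ we are given a real function $F_v$ on finite multisets of words from $\A^g$. Call this family \emph{admissible} if there are constants $\theta,C>0$ such that, for all $n$, $v$ and $\bz$, the increment $\partial(z)=F_v(\bz+z)-F_v(\bz)$ satisfies
\begin{equation}\label{adm}
\max_z|\partial(z)|\le Cg,\qquad\sum_{z\in\A^g}P(z)e^{\theta|\partial(z)|}\le C .
\end{equation}
Let $\overline F_v(N)$ be the mean of $F_v$ on $N$ independent words of law $P$.

We will use two examples. In both, $\bz[w]$ is the number of members of $\bz$ that begin with $w$.
\begin{enumerate}
\item[(A)] $F_v(\bz)=\sum_{w\in\A^j}\psi(\bz[w])$, where $\psi$ is a fixed bounded function and $j=j(v)\le g$. The increments are bounded by $2\|\psi\|_\infty$.
\item[(B)] $F_v(\bz)=\sum_{j=0}^ga_{v,j}\,\#\{w\in\A^j:\bz[w]\ge2\}$, where $|a_{v,j}|\le1$. Here $|\partial(z)|$ is at most the number of prefixes $w$ of $z$ with $\bz[w]=1$. Read $z$ until the first such prefix appears. Each further one requires the next letter of $z$ to agree with the one remaining member of $\bz$. Hence $|\partial(z)|>t$ has probability at most $\pmax^t$ for every integer $t\ge0$, and \eqref{adm} holds.
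\end{enumerate}

\begin{proposition}\label{replace}
For every admissible family,
\[
\sum_{v\in\cL}F_v(\bz_v)\simeq\sum_{v\in\cL}\overline F_v(N(v)).
\]
\end{proposition}

\begin{proof}
Fix nonnegative integers $(n_v)_{v\in\cL}$ with sum $n$. We first work with these numbers in place of the $N(v)$, and take a union bound at the end.

For $i\le n$, put $v=v_i$ and let $\bz$ be the multiset of those $z_j$ with $j<i$ and $v_j=v$. If $|\bz|\ge n_v$, put $\xi_i=0$. Otherwise, let $\bz'$ consist of $n_v-|\bz|-1$ auxiliary independent words of law $P$, and put
\[
\delta_i(z)=\E_{\bz'}\big[F_v(\bz+\bz'+z)-F_v(\bz+\bz')\big],\qquad
\xi_i=\delta_i(z_i)-\sum_zP(z)\delta_i(z).
\]
Thus $\xi_i$ is the change in the expected final value of $F_v$ when one of the independent words is replaced by $z_i$. On the event that $N(v)=n_v$ for all $v$, these changes telescope:
\begin{equation}\label{tele}
\sum_{i\le n}\xi_i=\sum_vF_v(\bz_v)-\sum_v\overline F_v(N(v)).
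\end{equation}

Let $\F_t$ be generated by $S_1,\dots,S_t$, and let $e_i=i+|v_i|-1$. Then $e_i$ is a stopping time, and $z_i$ has law $P$ independently of $\F_{e_i}$. Deleting a first letter increases the probability of a word, so $e_i\le e_{i+1}$.

Put $r=\lceil g\log\pmin/\log\pmax\rceil$. Then $r<|v_i|$, and
\[
P(S_{i+r}\ldots S_{e_i+g-1})>\tau\pmin^{\,g}\pmax^{-r}\ge\tau .
\]
It follows that
\begin{equation}\label{gap}
e_{i+r}\ge e_i+g .
\end{equation}

Call $i$ \emph{periodic} if $S_i\ldots S_{i+2g-1}$ has a period smaller than $g$. This event belongs to $\F_{e_i}$, because $|v_i|\ge2g$. Put $\xi_i'=0$ if $i$ is periodic, and $\xi_i'=\xi_i$ otherwise.

Suppose that $i$ is not periodic. If $j<i$ and $v_j=v_i$, then $i-j\ge g$, since otherwise $v_i$ would have period $i-j<g$. Hence $e_j+g\le e_i$. So $\bz$, and with it the function $\delta_i$, is determined by $\F_{e_i}$. By \eqref{adm} and Jensen's inequality,
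\[
\E[\xi_i'\mid\F_{e_i}]=0,\qquad\E\big[e^{\theta|\xi'_i|}\mid\F_{e_i}\big]\le C^2 .
\]
Consequently $\E[e^{\lambda\xi_i'}\mid\F_{e_i}]\le e^{C'\lambda^2}$ for $|\lambda|\le\theta/2$, with a constant $C'$.

The variable $\xi_i'$ is $\F_{e_i+g}$-measurable. By \eqref{gap}, we can iterate the last bound along each residue class modulo $r$. Convexity then gives
\[
\E\exp\Big(\frac\lambda r\sum_{i\le n}\xi_i'\Big)\le\exp\Big(\frac{2C'\lambda^2n}{r}\Big).
\]
Taking $|\lambda|$ small in terms of $\epsilon$, we obtain $\pro(|\sum_i\xi_i'|>\epsilon n)\le2e^{-c_\epsilon n/g}$, uniformly in $(n_v)$. There are at most $(n+1)^{|\cL|}=\exp(O(n/(\log n)^2))$ choices of $(n_v)$. The union of these events is therefore negligible.

Finally, each periodic index contributes $O(g)$ to \eqref{tele}. An index is periodic with probability at most $g\pmax^{\,g}\le e^{-cg}$. By Lemma~\ref{rare} with $\ell=2g$, the probability of having more than $\epsilon n/g$ periodic indices is at most $e^{-c_\epsilon n/g}$. This is negligible too.
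\end{proof}

\section{Explicit Estimates for Word-Count Probabilities}\label{sec:types}

In this section the source is uniform. Then $\cL=\A^m$ with $m=\lceil\log_d(1/\tau)\rceil$, so that
\begin{equation}\label{mfacts}
m\sim k_*,\qquad d^m\log n=o(n/\log n).
\end{equation}
Let $\widehat Q(v)$ be the fraction of the $n$ cyclic windows of length $m$ in $S_1\ldots S_n$ that equal $v$. Then $\widehat Q\in\cS_m$, and $\sum_v|N(v)-n\widehat Q(v)|\le2m$.

\begin{lemma}\label{poisson}
If $n/d^k\to u\in(0,\infty)$ and $\psi$ is bounded, then
\[
\sum_{w\in\A^k}\psi(N(w))\simeq d^k\int\E\,\psi(\Po(ut))\,d\nu_{\widehat Q}(t).
\]
\end{lemma}

\begin{proof}
Put $j=k-m$. Then $j\to\infty$ and $j=O(\log\log n)$, so $j\le g$. Proposition~\ref{replace} with example (A) shows that the left side is
\[
\simeq\sum_{v\in\A^m}d^j\,\E\,\psi\big(\Bin(N(v),d^{-j})\big),
\]
where $N(v)$ is held fixed inside the expectation.

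The total variation distance between $\Bin(N,p)$ and $\Po(Np)$ is at most $Np^2$. Replacing the binomial laws by Poisson laws therefore changes the sum by $O(nd^{-j})=o(n)$. The Poisson parameter is $(n/d^k)\,d^mN(v)/n$, and $\lambda\mapsto\E\psi(\Po(\lambda))$ is Lipschitz. We may thus replace the parameter by $uf_{\widehat Q}(v)$, with a further total error $o(n)$.
\end{proof}

Next we estimate the law of $\widehat Q$. This is the method of types for Markov chains (see~\cite{CCC}), with errors that are uniform in the order $m$.

\begin{lemma}\label{types}
For every $Q\in\cS_m$,
\[
\pro(\widehat Q=Q)\le d^m\exp\Big(-\frac nm\C(Q)\Big).
\]
There is also $Q'\in\cS_m$ with $\|Q-Q'\|_1\le6d^m/n$ and
\[
\pro(\widehat Q=Q')\ge\exp\Big(-\frac nm\C(Q)-O(d^m\log n)\Big),
\]
uniformly in $Q$.
\end{lemma}

\begin{proof}
For a nonnegative vector $E$ on $\A^m$ and $v\in\A^{m-1}$, put $E(v)=\sum_aE(va)$ and
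\[
\Psi(E)=\sum_{v\in\A^{m-1}}E(v)\log E(v)-\sum_{w\in\A^m}E(w)\log E(w).
\]
Then $\Psi(nQ)=n\log d-(n/m)\C(Q)$.

For the upper bound, consider a string with $\widehat Q=Q$. Multiply the conditional probabilities under $Q$ of its $n$ letters, each given its $m-1$ cyclic predecessors. The product is $e^{-\Psi(nQ)}$. Deleting the first $m-1$ factors can only increase it, and the shortened products sum to at most $d^{m-1}$ over all strings. So there are at most $d^{m-1}e^{\Psi(nQ)}$ such strings.

For the lower bound, view $\A^m$ as the edge set of the de Bruijn graph on $\A^{m-1}$. Then $Q$ is a circulation. Put $n'=n-2d^m$. By the integrality theorem for network flows, some integer circulation lies between $\lfloor n'Q\rfloor$ and $\lceil n'Q\rceil$ on every edge. Add one to every edge. The total is now between $n-2d^m$ and $n$, and we add the remainder to the loop $0^m$.

This gives a positive integer circulation $E$ with total $n$ and $\|E-nQ\|_1\le6d^m$. Put $Q'=E/n$. Since $|x\log x-y\log y|\le(1+|x-y|)(1+\log n)$ on $[0,n]$, we have $\Psi(E)=\Psi(nQ)+O(d^m\log n)$.

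The multigraph with $E(w)$ labeled copies of each edge $w$ is connected and Eulerian. By the BEST theorem~\cite{BEST}, it has at least $\prod_v(E(v)-1)!$ Euler circuits starting with a given edge. Each circuit spells a string with $\widehat Q=Q'$, and each string arises from at most $\prod_wE(w)!$ circuits. By Stirling's formula, the number of strings is at least $\exp(\Psi(E)-O(d^m\log n))$.
\end{proof}

\section{Distilling the Rate Function}\label{sec:limit}

Lemma~\ref{types} expresses our probabilities through the minimization problems $\I_m$. We must show that these problems have a limit. To do so, we reproduce a given process on a much longer scale, by writing its letters only inside rare, recognizable words. These words form a prefix-synchronized code of the kind introduced by Gilbert~\cite{Gilbert}.

\begin{lemma}\label{dilute}
Let $(Y_j)_{j\in\mathbb Z}$ be a stationary process on any finite alphabet $\B$. Let $y_j$ be the density of $(Y_1,\dots,Y_j)$ with respect to the uniform law on $\B^j$, with $y_0=1$. Suppose that the corresponding relative entropy is at most $jR$ for every $j$.

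Fix $\lambda>0$. Let $\Pi$ have law $\Po(\lambda)$, and let $Z_1,Z_2,\dots$ be uniform on $\B$, all independent. Then for large $M$ there are $Q^{(M)}\in\cS_M$, over the alphabet $\A$, such that
\[
\limsup_{M\to\infty}\C(Q^{(M)})\le\lambda R,
\]
and $\nu_{Q^{(M)}}$ converges to the law of $y_\Pi(Z_1,\dots,Z_\Pi)$.
\end{lemma}

\begin{proof}
Identify $\B$ with a subset of $\A^t$ for some fixed $t$. Put $s=\lfloor\frac23\log_dM\rfloor$ and $r=2s+1$, and choose a set $U\subseteq\A^{s-1-t}$. A \emph{frame} is a word of length $r$ of the form
\[
0^s\,1\,z\,w\,1,\qquad z\in\B,\quad w\in U,
\]
and $z$ is its \emph{content}. In a uniform string, a frame starts at a given position with probability $\rho=|\B||U|d^{-r}$. The possible values of $\rho$ have spacing of order $M^{-4/3}$ and reach order $M^{-2/3}$. We can therefore choose $U$ so that $M\rho\to\lambda$. Then $r\rho\to0$.

A frame ends in $1$ and contains $0^s$ only at its beginning, so two frames cannot overlap. Changing the content of one frame to another element of $\B$ therefore neither creates nor destroys a frame. Take a two-sided uniform string. Its \emph{skeleton} consists of the positions of its frames and all letters outside their contents. Given the skeleton, the contents are independent and uniform on $\B$.

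Now replace the successive contents by the letters of an independent copy of $Y$. The new string is stationary, because a shift merely reindexes $Y$ by an amount that depends on the skeleton. Let $Q^{(M)}$ be its marginal on the window $[1,M]$.

Suppose that $\Pi^+$ frames meet a window of length $L$. The letters of the window are determined by the skeleton and the contents of these frames. On this information, the density of the new law with respect to the uniform law is $y_{\Pi^+}$, evaluated at those contents. Relative entropy decreases under taking functions, so the relative entropy $K_L$ of the window satisfies
\[
K_L\le R\,\E\Pi^+=R\rho(L+r-1).
\]
For the fixed process just constructed, this holds for every $L$. The increments of $K_L$ are nondecreasing, so all of them are at most $R\rho$. Hence $\C(Q^{(M)})\le M\rho R$, which proves the first assertion.

For the second, take $L=M$ and work under the uniform law. Let $\Pi^-$ be the number of frames lying entirely in the window. Then $f_{Q^{(M)}}$ is the conditional expectation of $y_{\Pi^+}$ given the window. The variable $y_{\Pi^-}$, evaluated at the contents of these $\Pi^-$ frames, is itself a function of the window. Given the skeleton, both $y_{\Pi^+}$ and $y_{\Pi^-}$ have mean one. Therefore
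\[
\E|f_{Q^{(M)}}-y_{\Pi^-}|\le\E|y_{\Pi^+}-y_{\Pi^-}|\le2\,\pro(\Pi^+\ne\Pi^-)\le4r\rho\to0 .
\]
Frames at $j$ given positions have probability $\rho^j$ if they do not overlap, and probability zero otherwise. So the $j$th factorial moment of $\Pi^-$ tends to $\lambda^j$, and $\Pi^-$ converges in law to $\Pi$. Given $\Pi^-$, the contents are independent and uniform. This proves the second assertion.
\end{proof}

\begin{proposition}\label{limit}
For every $\nu\in\cP$,
\[
\I(\nu)=\lim_{\delta\downarrow0}\limsup_{m\to\infty}\I_m(\nu,\delta),
\]
and $\I(\nu)$ does not depend on the alphabet.
\end{proposition}

\begin{proof}
Let $Q\in\cS_m$ be defined over any alphabet $\B$, and put $R=\C(Q)/m$. Let $Y$ be the stationary Markov chain of order $m-1$ with marginal $Q$. All its increments $K_j-K_{j-1}$ are at most $R$. By Pinsker's inequality,
\[
\E|y_j-y_m|\le\sqrt{2|K_j-K_m|}\le\sqrt{2|j-m|R},
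\]
where both densities are evaluated on initial segments of $Z_1,Z_2,\dots$.

Apply Lemma~\ref{dilute} with $\lambda=m$. Since $\E|\Pi-m|\le\sqrt m$, we have
\[
\E|y_\Pi-y_m|\le\sqrt{2\C(Q)}\;m^{-1/4}.
\]
The law of $y_m$ is $\nu_Q$. Thus for all large $M$ there is an element of $\cS_M$ over $\A$ with cost at most $\C(Q)+o(1)$, whose associated law is within $\sqrt{2\C(Q)}\,m^{-1/4}+o(1)$ of $\nu_Q$.

Now choose $m$ large and $Q$ nearly optimal, along a subsequence that attains the lower limit. With superscripts indicating the alphabet, we obtain
\[
\limsup_{M\to\infty}\I^{\A}_M(\nu,2\delta)\le\liminf_{m\to\infty}\I^{\B}_m(\nu,\delta).
\]
Letting $\delta\downarrow0$ proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
The vector $\widehat Q$ has at most $(n+1)^{d^m}$ possible values. Lemma~\ref{types} and \eqref{mfacts} therefore give
\[
-\I_m(\nu,\delta/2)-o(1)\le\frac mn\log\pro\big(\dist(\nu_{\widehat Q},\nu)<\delta\big)\le-\I_m(\nu,\delta)+o(1).
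\]
By Proposition~\ref{limit}, the upper and lower limits of the middle term both tend to $-\I(\nu)$ as $\delta\downarrow0$. Since $\cP$ is compact, $\nu_{\widehat Q}$ satisfies the LDP with rate $\I$ \cite[Theorem 4.1.11]{DZ}.

The maps $\nu\mapsto\int\E\psi_i(\Po(ud^{-j_i}t))\,d\nu(t)$ are continuous on $\cP$. The contraction principle, together with Lemma~\ref{poisson} at the levels $k+j_i$, gives the general statement. The choice $\psi(N)=\mathbf 1_{N\ge2}$ gives the statement for $X_{n,k}$.
\end{proof}

\section{Derivation of the Explicit Values}\label{sec:shape}

For $\epsilon,t\ge0$, let $\nu_{\epsilon,t}$ be the law of $t^{\Po(\epsilon)}e^{\epsilon(1-t)}$, where $0^0=1$.

\begin{lemma}\label{bounds}
If $\I(\nu)<\infty$, then $\nu$ has mean one and $\I(\nu)\ge\int\eta\,d\nu$. Moreover, $\I(\nu_{\epsilon,t})\le\epsilon\,\eta(t)$.
\end{lemma}

\begin{proof}
By \eqref{cost}, we have $\C(Q)\ge K_m(Q)=\int\eta\,d\nu_Q$. The function $\eta$ is continuous, nonnegative and superlinear. A sequence $\nu_Q$ of bounded cost is therefore uniformly integrable, so its limit has mean one. The inequality passes to the limit by lower semicontinuity of $\nu\mapsto\int\eta\,d\nu$.

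For the second claim, the case $\epsilon=0$ is given by the uniform $Q$. Otherwise take an alphabet of size $B>\max(t,1)$. Let the $Y_j$ be independent, with density $t$ at one letter and $(B-t)/(B-1)$ at the others. Apply Lemma~\ref{dilute} with $\lambda=\epsilon B$. As $B\to\infty$,
\[
\lambda R=\epsilon\Big(t\log t+(B-t)\log\frac{B-t}{B-1}\Big)\longrightarrow\epsilon\,\eta(t).
\]
The variable $y_\Pi$ has the law of
\[
t^{\Po(\epsilon)}\Big(\frac{B-t}{B-1}\Big)^{\Po(\epsilon(B-1))}
\]
with independent exponents, and this law converges to $\nu_{\epsilon,t}$. The claim follows from the lower semicontinuity of $\I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shape}]
We have $\varphi''(\lambda)=(1-\lambda)e^{-\lambda}$ and
\[
\lambda\varphi'(\lambda)-\varphi(\lambda)=e^{-\lambda}(1+\lambda+\lambda^2)-1 .
\]
So $\varphi$ is convex on $[0,1]$ and concave on $[1,\infty)$. The ratio $\varphi(\lambda)/\lambda$ increases up to $u_*$ and then decreases to zero. This gives the comparison between $\bar y$ and $\varphi(u)$. Below, $\nu$ denotes a measure with $\I(\nu)<\infty$ and $\int\varphi(ut)\,d\nu(t)=y$. It has mean one.

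\emph{The domain.} The measure $\nu_{\epsilon,0}$ has mass $e^{-\epsilon}$ at $e^\epsilon$ and the rest at zero. Hence
\begin{equation}\label{avoid}
J_u\big(e^{-\epsilon}\varphi(ue^\epsilon)\big)\le\epsilon .
\end{equation}
As $\epsilon$ ranges over $[0,\infty)$, the argument on the left covers $(0,\bar y]$. The value $y=0$ would force $\nu=\delta_0$, which has the wrong mean.

If $u<u_*$, then $\varphi(ut)\le\bar y\,t$, with equality only for $t\in\{0,u_*/u\}$. Thus $y\le\bar y$, and equality forces $\nu=\nu_{\epsilon,0}$ with $\epsilon=\log(u_*/u)$. For this measure $\int\eta\,d\nu=\epsilon$. Lemma~\ref{bounds} now gives $J_u(\bar y)=\log(u_*/u)$.

If $u\ge u_*$, then $\Delta_u(t)\le0$ for $ut\ge1$ by concavity. The same holds for $ut\le1$, by convexity and the inequality $\Delta_u(0)=u\varphi'(u)-\varphi(u)\le0$. Since
\begin{equation}\label{Delta}
y-\varphi(u)=\int\Delta_u\,d\nu,
\end{equation}
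we get $y\le\varphi(u)=\bar y$. We also get $\kappa_+=\infty$ in this case.

\emph{The slopes.} We have $|\Delta_u(t)|\le C\min\{|t-1|,(t-1)^2\}\le C'\eta(t)$, so $\kappa_\pm>0$. The constant $\kappa_-$ is finite because $\Delta_u(t)\to-\infty$ as $t\to\infty$. If $u<u_*$, then $\kappa_+$ is finite because $\Delta_u(0)>0$.

Whenever $\kappa_\pm$ is finite, $\eta\ge\pm\kappa_\pm\Delta_u$ pointwise. By \eqref{Delta} and Lemma~\ref{bounds}, $J_u(\varphi(u)\pm x)\ge\kappa_\pm x$. With \eqref{avoid} at $\epsilon=0$, this shows that $\varphi(u)$ is the only zero of $J_u$.

Conversely, fix $t$ with $\pm\Delta_u(t)>0$. The function
\[
\epsilon\mapsto\int\varphi(us)\,d\nu_{\epsilon,t}(s)=\varphi(u)+\epsilon\Delta_u(t)+O(\epsilon^2)
\]
is continuous. For small $x$, it takes the value $\varphi(u)\pm x$ at some $\epsilon\sim x/|\Delta_u(t)|$. Lemma~\ref{bounds} then gives
\[
\limsup_{x\downarrow0}\frac{J_u(\varphi(u)\pm x)}{x}\le\frac{\eta(t)}{|\Delta_u(t)|}.
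\]
Taking the infimum over $t$ completes (i) and (ii).

\emph{Small $y$.} Since $\varphi\le1$, the bound \eqref{avoid} gives $J_u(y)\le\log(1/y)$. For the reverse bound, fix $T>0$ and put $a=\int_{[0,T]}t\,d\nu$. On $[0,T]$ we have $t^2\le C_T\,\varphi(ut)$, so $a\le\sqrt{C_Ty}$. Also $\nu((T,\infty))\le y/\varphi(uT)$. Jensen's inequality on $[0,T]$ and on $(T,\infty)$ gives
\[
\int\eta\,d\nu=\int t\log t\,d\nu\ge a\log a+(1-a)\log\frac{(1-a)\varphi(uT)}{y}
=\log\frac1y+\log\varphi(uT)-o(1),
\]
uniformly in $\nu$ as $y\downarrow0$. Letting $T\to\infty$ completes (iii).
\end{proof}

\section{Derivation for Nonuniform Sources}\label{sec:non}

From now on $\sigma>0$. The lengths of the words on the cut now vary, and we normalize them as
\[
\zeta_i=\frac{|v_i|-k_*}{b_n}.
\]
We first find the large deviations of the empirical distribution of the $\zeta_i$. We then show that this distribution determines the profile.

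\subsection{Analysis of the Cut}

The next proof is the standard blocking argument for a process with a finite range of dependence, combined with Donsker's theorem.

\begin{proposition}\label{windows}
Let $V=(V_1,\dots,V_r)$ be bounded and continuous almost everywhere. Then the limit $\Lambda(\lambda\cdot V)$ in \eqref{Lambda} exists for all $\lambda\in\R^r$. The averages $Y_n=n^{-1}\sum_{i\le n}V(\zeta_i)$ satisfy the LDP with rate
\[
\Lambda_V^*(y)=\sup_{\lambda\in\R^r}\{\lambda\cdot y-\Lambda(\lambda\cdot V)\}.
\]
\end{proposition}

\begin{proof}
By Donsker's theorem,
\[
W_n(t)=\frac1{\sigma\sqrt{k_*}}\sum_{j\le tk_*}(-\log p_{S_j}-h)
\]
converges to Brownian motion, uniformly on compact intervals. By the definition of $\cL$, we have $-\log P(v_i)=hk_*+O(\log\log n)$. With $t=(i-1)/k_*$, this says that
\[
\zeta_i=-\big(W_n(t+|v_i|/k_*)-W_n(t)\big)+o(1).
\]
The ratio $|v_i|/k_*$ is bounded. So for bounded $t$ the $\zeta_i$ are uniformly bounded in probability, and $|v_i|/k_*\to1$ uniformly in probability. Thus $t\mapsto\zeta_{\lfloor tk_*\rfloor+1}$ converges in law to $-G$, which has the same law as $G$.

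Almost surely, $G$ spends no time in the discontinuity set of $V$. Hence, for fixed $T$,
\begin{equation}\label{block}
\frac1{k_*}\sum_{i\le Tk_*}V(\zeta_i)\longrightarrow\int_0^TV(G(t))\,dt\qquad\text{in law.}
\end{equation}

Choose a constant $A$ such that all words in $\cL$ have length at most $Ak_*$. Divide the indices $1,\dots,n$ into blocks of length $\lfloor Tk_*\rfloor$ separated by gaps of length $\lceil Ak_*\rceil$. Let $Y_n^T$ be the contribution of the complete blocks to $Y_n$. For large $n$,
\begin{equation}\label{close}
|Y_n-Y_n^T|\le C/T,
\end{equation}
with $C$ independent of $T$. The block sums are independent and identically distributed, and the variables in \eqref{block} are bounded. Therefore
\[
\frac{k_*}n\log\E\exp\Big(\frac n{k_*}\lambda\cdot Y_n^T\Big)\longrightarrow
\Lambda_T(\lambda):=\frac1{T+A}\log\E\exp\int_0^T\lambda\cdot V(G(t))\,dt .
\]
The function $\Lambda_T$ is finite and smooth. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, $Y_n^T$ satisfies the LDP with the conjugate rate $\Lambda_T^*$.

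By \eqref{close}, the upper and lower limits of the corresponding expression for $Y_n$ are both within $C|\lambda|/T$ of $\Lambda_T(\lambda)$, for every $T$. So they coincide, their common value is $\Lambda(\lambda\cdot V)=\lim_T\Lambda_T(\lambda)$, and
\[
|\Lambda(\lambda\cdot V)-\Lambda_T(\lambda)|\le C|\lambda|/T .
\]
The upper bound of the LDP for $Y_n$ is now the upper bound in the G\"artner--Ellis theorem.

For the lower bound, take convex conjugates in the inequality $\Lambda(\lambda\cdot V)\le\Lambda_T(\lambda)+C|\lambda|/T$. This gives
\[
\Lambda_V^*(y)\ge\min_{|y'-y|\le C/T}\Lambda_T^*(y').
\]
By \eqref{close} and the LDP for $Y_n^T$, the probability that $|Y_n-y|<3C/T$ is at least $\exp(-(n/k_*)(\Lambda_V^*(y)+o(1)))$. Since $T$ is arbitrary, the lower bound follows.
\end{proof}

\subsection{Bounding the Exceptional Words}

Call $v\in\cL$ \emph{short} if $|v|\le k_*-g/2$. Call it \emph{heavy} if $N(v)>\Theta$, where $\Theta=\exp((\log n)^{1/4})$.

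\begin{lemma}\label{except}
We have
\[
b_n\sum_{v\text{ short}}N(v)\simeq0,\qquad\sum_{v\text{ heavy}}N(v)\simeq0 .
\]
If $x\in\R$ and $\delta_n\to0$, then also $\#\{i\le n:|\zeta_i-x|\le\delta_n\}\simeq0$.
\end{lemma}

\begin{proof}
In each case we use Lemma~\ref{rare}, with $\ell=O(\log n)$ equal to the greatest length in $\cL$.

By Hoeffding's inequality, $v_1$ is short with probability at most $\exp(-cg^2/k_*)$. Take $\beta=c(\log n)^{4/5}$ and $t=\epsilon n/b_n$. The resulting bound is $\exp(-c_\epsilon n(\log n)^{-7/10})$, which is negligible.

There are at most $n/\Theta$ heavy words. Their total probability is thus at most $\tau n/\Theta\le e^{-\beta}$, with $\beta=\frac12(\log n)^{1/4}$. A fixed subset of $\cL$ with this property contains more than $\epsilon n$ of the $v_i$ with probability at most $\exp(-c_\epsilon n(\log n)^{-3/4})$. By \eqref{Lsize}, a union bound over all $2^{|\cL|}$ subsets still gives a negligible event.

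Finally, $\zeta_1$ converges in law to $\gamma_0$, so $\pro(|\zeta_1-x|\le\delta_n)\to0$. We can therefore take $\beta\to\infty$ and $t=\epsilon n$.
\end{proof}

\subsection{From the Cut to the Profile}

Let $x_j(N)$ be the expected number of internal nodes on level $j$ of a trie built from $N$ independent strings. Counting pairs of strings gives $x_j(N)\le N^2\pmax^{\,j}$. We use one classical fact about tries (see, for example,~\cite{Janson}): for a nonlattice memoryless source, the expected number of internal nodes satisfies
\begin{equation}\label{triesize}
\sum_{j\ge0}x_j(N)=\frac Nh+o(N)\qquad(N\to\infty).
\end{equation}
Put $j_0=(\log n)^{1/3}$. Then $j_0=o(b_n)$ and $\Theta\pmax^{\,j_0}\to0$.

\begin{proposition}\label{reduce}
For a nonlattice, nonuniform source and $V\in C_c(\R)$,
\begin{equation}\label{red1}
\sum_kV\Big(\frac{k-k_*}{b_n}\Big)X_{n,k}\simeq\frac1h\sum_{i\le n}V(\zeta_i).
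\end{equation}
For every nonuniform source, if $(k-k_*)/b_n\to x$, then
\begin{equation}\label{red2}
D_{n,k}\simeq\#\{i\le n:\zeta_i\le x\}.
\end{equation}
\end{proposition}

\begin{proof}
For \eqref{red1}, assume that $\|V\|_\infty\le1$. Proper prefixes of words in $\cL$ contribute $o(n)$. Every other node has the form $vw$ with $v\in\cL$.

If such a node has nonzero weight and $|w|>g$, then $v$ is short, because $b_n=o(g)$. Only $O(b_n)$ levels have nonzero weight, and each of them has at most $N(v)$ nodes below $v$. By Lemma~\ref{except}, these nodes contribute $\simeq0$.

For the remaining nodes, apply Proposition~\ref{replace} with example (B) and $a_{v,j}=V((|v|+j-k_*)/b_n)$. The left side of \eqref{red1} is then
\[
\simeq\sum_{v\in\cL}\ \sum_{j=0}^ga_{v,j}\,x_j(N(v)),
\]
while the right side equals $\sum_va_{v,0}N(v)/h$.

Suppose that $\log n\le N(v)\le\Theta$. The levels $j>j_0$ of the trie contribute $O(N(v)\Theta\pmax^{\,j_0})=o(N(v))$. For $j\le j_0$, uniform continuity of $V$ gives $a_{v,j}=a_{v,0}+o(1)$. By \eqref{triesize}, the terms for $v$ on the two sides differ by $o(N(v))$, uniformly in $v$.

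For any other $v$, they differ by $O(N(v))$. The words with $N(v)<\log n$ have total count at most $|\cL|\log n=o(n)$. The heavy words have total count $\simeq0$. This proves \eqref{red1}.

For \eqref{red2}, we again discard the proper prefixes of words in $\cL$. We also discard the words below any $v$ with $|v|<k-g$, since such a $v$ is short. For the other $v$ with $|v|\le k$, use example (A) with $j=k-|v|$ and $\psi(N)=\mathbf 1_{N\ge1}$. For all remaining $v$, take $F_v=0$.

The expected number of distinct words among $N$ independent words of length $j$ lies between $N-N^2\pmax^{\,j}$ and $N$. So if $v$ is not heavy and $k-g\le|v|\le k-j_0$, then $\overline F_v(N(v))=(1-o(1))N(v)$. In all cases, $0\le\overline F_v(N(v))\le N(v)$.

By Proposition~\ref{replace}, the two sides of \eqref{red2} therefore differ only by a term that is $\simeq0$ and by the contribution of three kinds of indices. These are the $i$ for which $v_i$ is short, those for which $v_i$ is heavy, and those with $|\zeta_i-x|\le\delta_n$, where
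\[
\delta_n=\frac{j_0}{b_n}+\Big|\frac{k-k_*}{b_n}-x\Big|\to0 .
\]
Lemma~\ref{except} covers all three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonuniform}]
Propositions~\ref{windows} and~\ref{reduce} give the LDP in (ii).

In the nonlattice case they also give the LDP for $(\int V_1\,d\mu_n,\dots,\int V_r\,d\mu_n)$, with the convex rate $\Lambda_V^*$, for all $V_1,\dots,V_r\in C_c(\R)$. By the Dawson--G\"artner theorem in the form \cite[Theorem 4.6.9]{DZ}, these finite-dimensional principles give the LDP with rate $I$ in the algebraic dual of $C_c(\R)$. The Radon measures are the positive functionals. They form a closed subset that contains every $\mu_n$, so the LDP holds there as well.

It remains to prove the stated properties of the rates. For fixed $t$, the variables $G(t),G(t+1),\dots$ are independent with law $\gamma_0$. For integer $T$, write
\[
\int_0^TV(G(t))\,dt=\int_0^1\sum_{j=0}^{T-1}V(G(t+j))\,dt
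\]
and apply Jensen's inequality to the outer integral. This gives the upper bound in
\begin{equation}\label{sandwich}
\int V\,d\gamma_\theta-\frac{\theta^2}2\le\Lambda(V)\le\log\int e^V\,d\gamma_0 .
\end{equation}
For the lower bound, give $W$ the drift $\theta$ on $[0,T+1]$. The new law has relative entropy $\theta^2(T+1)/2$, and under it each $G(t)$ with $t\le T$ has law $\gamma_\theta$. The variational inequality for relative entropy gives the bound.

By \eqref{sandwich},
\[
I(\mu)\ge\sup_{V\in C_c(\R)}\Big\{\int V\,d\mu-\log\int e^V\,d\gamma_0\Big\}.
\]
Letting $V$ approximate constants shows that this supremum is infinite unless $\mu(\R)=1$. In that case it is the relative entropy of $\mu$ with respect to $\gamma_0$, by the Donsker--Varadhan formula. In particular $I(\gamma_\theta)\ge\theta^2/2$, and the lower bound in \eqref{sandwich} gives the reverse inequality.

In the same way, $I_x(y)$ is at least the relative entropy between the Bernoulli laws with means $y$ and $\Phi(x)$, and $I_x(\Phi(x-\theta))\le\theta^2/2$. So $I_x$ is finite on $(0,1)$ and vanishes only at $\Phi(x)$.
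\end{proof}

\end{document}
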